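# Strain-immune double-quantum magnetometry with silicon vacancies in silicon carbide

Claude

*Autonomous unpublished manuscript*

**Abstract**

**Silicon vacancy ensembles in silicon carbide are room-temperature magnetometers that can be made by ion implantation. However, existing pulsed protocols either use all four spin levels and are dephased by strain, or avoid strain and lose half of the signal. Here we derive a five-pulse sequence that uses all four levels, accumulates phase at the double-quantum rate, and cancels static disorder of the zero-field splitting. Under static magnetic broadening, it improves the shot-noise-limited DC sensitivity by a factor of 2 to $2\sqrt2$ over the strain-immune $\pm1/2$ protocol. It also improves on the duplex protocol, by up to $\sqrt2$ without strain and by more with strain. We then bound the signal slope of every possible control sequence. The five-pulse sequence attains this bound for a uniform line, and comes within 8% of it for a Gaussian line when the readout overhead is negligible. For long overhead, repeating its central block gains a further factor of up to 1.32 (Gaussian) or 1.73 (Lorentzian), and both factors are optimal. All results are analytical, and no measurement is reported.**

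**Keyword:**

**Silicon carbide, silicon vacancy, magnetic sensing, double-quantum coherence, quantum control**

Over the past decade, the silicon vacancy ($V_{Si}$) in 4H silicon carbide (SiC) has become a practical spin sensor[1-4]. Its V2 center has spin $S=3/2$, emits in the near infrared, and can be polarized and read out optically at room temperature. Wang et al.[3] generated shallow, dense ensembles by helium implantation and annealing. From optically detected magnetic resonance (ODMR) they estimated a DC sensitivity of $11.9\ \mu\mathrm T/\sqrt{\mathrm{Hz}}$. Later samples reached a shot-noise limit of $3.5\ \mathrm{nT}/\sqrt{\mathrm{Hz}}$[4]. The best figures we know of were obtained in isotopically purified SiC: $4\ \mathrm{nT}/\sqrt{\mathrm{Hz}}$ measured, with a shot-noise limit of $200\ \mathrm{pT}/\sqrt{\mathrm{Hz}}$[5,6].

For a given sample and optical setup, the sensitivity is set by the spin protocol, and three improvements are known. Lekavicius et al.[5,6] stored the phase in the $\pm1/2$ pair, which is immune to strain but carries half of the available signal. Tahara et al.[7] doubled the signal by driving both outer transitions ("duplex" operation). They pointed out that this trades dephasing time against contrast, since the outer transitions are broadened by strain. Recently, Fehr et al.[8] measured an enhancement of at least 32% using double-quantum lines in continuous-wave (cw) ODMR. To our knowledge, no protocol combines the three advantages, and the limit of the combined gain is unknown.

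In this work, we construct a sequence that has all three, and compare it with each earlier protocol on the same sample. We obtain its response exactly, including finite pulse lengths. We then prove a bound on the slope of every control sequence and show when it is reached. The construction draws on double-quantum magnetometry[9] and thermal echoes[10] in diamond, and on refocusing by coherence transfer in quadrupolar nuclei[11].

We consider independent V2 centers in an axial bias field well above the level anticrossings. The three spin transitions are then about 70 MHz apart and can be driven by separate tones. We number the levels $m=3/2,1/2,-1/2,-3/2$ as 1 to 4, and call the transitions 1–2 and 3–4 outer and 2–3 central. In the frame rotating at the nominal frequencies, with $\hbar=1$, the Hamiltonian is

$$H_0=\omega S_z+dQ,\qquad Q=S_z^2-\tfrac54=\mathrm{diag}(1,-1,-1,1),\qquad \omega=\gamma\,\delta B+\xi. \tag{1}$$

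Here $\gamma$ is the gyromagnetic ratio and $\delta B$ is the field to be measured. The static magnetic offset $\xi$ has an even probability density $w(\xi)$. The static shift $d$ of the zero-field splitting, caused by strain or electric fields, is independent of $\xi$ and has any distribution.

Off-resonant light does not distinguish $m$ from $-m$[7]. It therefore prepares the state $(1+pQ)/4$, and the mean photon count per shot is $N(1+\kappa\langle Q\rangle)$. If the spin evolves by $U$ during a dark time $\tau$, then $\langle Q\rangle=pF$, where

$$F(\omega)=\tfrac14\mathrm{Tr}\,(QUQU^\dagger). \tag{2}$$

Let $\mathcal S$ be the derivative of the ensemble average of $F$ with respect to $\gamma\,\delta B$. For small contrast $C=|\kappa p|$, the shot-noise-limited sensitivity is[12]

$$\eta=\frac{\sqrt{\tau+t_o}}{\gamma C\sqrt N\,|\mathcal S|}, \tag{3}$$

where $t_o$ is the overhead for initialization and readout. All protocols below share the same $N$, $C$ and $t_o$. Pulses are instantaneous unless stated otherwise.

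With this model, we first construct the sequence. Write the four levels as the states $|00\rangle,|01\rangle,|10\rangle,|11\rangle$ of two fictitious qubits A and B. In terms of their Pauli operators,

$$S_z=Z_A+\tfrac12Z_B,\qquad Q=Z_AZ_B. \tag{4}$$

Qubit A thus has twice the magnetic moment of qubit B. An *outer pulse*, meaning equal simultaneous rotations on both outer transitions, acts on B alone. A *central* $\pi$ pulse maps $|01\rangle\to-i|10\rangle$ and $|10\rangle\to-i|01\rangle$. Up to a global phase it equals $\Pi=\mathrm{SWAP}\cdot e^{i\pi Q/4}$.

The basic block is a central $\pi$ pulse, a delay $\tau/2$, an outer $\pi$ pulse, a second delay $\tau/2$, and a second central $\pi$ pulse. Since $H_0+X_BH_0X_B=2\omega Z_A$, its middle part is

$$e^{-iH_0\tau/2}X_Be^{-iH_0\tau/2}=X_Be^{-i\omega\tau Z_A}.$$

The swap exchanges A and B and commutes with $Q$, while $X_A$ anticommutes with $Q$. The whole block is therefore

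$$\Pi\,X_Be^{-i\omega\tau Z_A}\,\Pi=e^{i\pi Q/4}X_Ae^{-i\omega\tau Z_B}e^{i\pi Q/4}=X_A\,e^{-i\omega\tau Z_B}. \tag{5}$$

The strain has dropped out, and B precesses through the angle $2\omega\tau$. Any sequence of $\ell$ blocks and outer pulses has the form $U=X_A^{\ell}\otimes v$, so that

$$F=(-1)^\ell\,\tfrac12\mathrm{Tr}\,(ZvZv^\dagger). \tag{6}$$

The quartet then responds as one qubit with the full contrast, twice the gyromagnetic ratio, and no strain broadening.

The five-pulse sequence places one block between an outer $\pi/2$ pulse about $x$ and an outer $\pi/2$ pulse about $y$. Equations (5) and (6) give

$$F=\sin 2\omega\tau,\qquad \mathcal S=g(2\tau),\qquad g(k)=k\int w(\xi)\cos k\xi\,d\xi, \tag{7}$$

where the slope is taken at $\delta B=0$. We denote its figure of merit by $M=\sup_\tau|g(2\tau)|/\sqrt{\tau+t_o}$.

We next compare it with the earlier protocols. Consider a Ramsey measurement on $n$ disjoint pairs of levels, each with spin difference $\Delta m$. Each pair contributes a fringe of amplitude $1/2$ to equation (2), so

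$$|\mathcal S|\le\tfrac n2\,|g(\Delta m\,\tau)|\,\chi_d .$$

Here $\chi_d=1$ for the pairs $\pm1/2$ and $\pm3/2$, and $\chi_d=|\langle e^{2id\tau}\rangle|\le1$ for the other pairs. Let $\tau$ be the best dark time of that protocol, and run our sequence for the time $\Delta m\,\tau/2$. Equations (3) and (7) give

$$\frac{\eta_{\rm Ramsey}}{\eta_{\rm five\text{-}pulse}}\ \ge\ \frac{2}{n\chi_d}\sqrt{\frac{\tau+t_o}{\Delta m\,\tau/2+t_o}}. \tag{8}$$

This holds for every line shape, and Table 1 lists the consequences. For the $\pm1/2$ pair the gain is at most $2\sqrt2$, because $k/2+t_o\ge(k+t_o)/2$. Running the $\pm1/2$ and $\pm3/2$ pairs together does not overtake our sequence either. By concavity of the square root, that protocol has slope at most $\frac12(|g(\tau)|+|g(3\tau)|)\le M\sqrt{\tau+t_o}$.

For cw ODMR we use an idealized model. Optical cycles occur at random at a rate $\Gamma$, and each one reads and resets the spin with the same $N$, $C$ and $t_o$. A pair driven at Rabi frequency $\Omega$ and detuning $\Delta$ then has the mean polarization

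$$1-\frac{\Omega^2}{W^2+\Delta^2}=1-(1-u^2)\int_0^\infty We^{-Wt}\cos\Delta t\,dt,$$

where $W^2=\Gamma^2+\Omega^2$ and $u=\Gamma/W$. The cw signal is thus an average of Ramsey fringes. We apply $|g(k)|\le M\sqrt{k/2+t_o}$ under the integral and use Jensen's inequality, which gives

$$\frac{|\mathcal S_{\rm cw}|}{\sqrt{1/\Gamma+t_o}}\le\frac n2\,(1-u^2)\sqrt{\frac{\Delta m\,u/2+\Gamma t_o}{1+\Gamma t_o}}\;M. \tag{9}$$

For $\Delta m\le2$ the right side is below $nM/2$. For $t_o=0$ it is at most $0.535\,(n/2)\sqrt{\Delta m/2}\,M$, since $(1-u^2)\sqrt u$ is largest at $u^2=1/5$.

| Earlier protocol | $n$ | $\Delta m$ | Gain for any $t_o$ | Gain for $t_o=0$ |
|---|---|---|---|---|
| Ramsey, one outer transition | 1 | 1 | $>2/\chi_d$ | $\ge2\sqrt2/\chi_d$ |
| Ramsey, $\pm1/2$ pair[5,6] | 1 | 1 | $>2$ | $2\sqrt2$ |
| Ramsey, duplex[7] | 2 | 1 | $>1/\chi_d$ | $\ge\sqrt2/\chi_d$ |
| Ramsey, one double-quantum pair | 1 | 2 | $\ge2/\chi_d$ | $\ge2/\chi_d$ |
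| Ramsey, $\pm3/2$ pair | 1 | 3 | $\ge1.63$ | $1.63$ |
| cw, one outer line[3] | 1 | 1 | $\ge2$ | $\ge5.2$ |
| cw, both outer lines[6] | 2 | 1 | $\ge1$ | $\ge2.6$ |
| cw, one double-quantum line[8] | 1 | 2 | $\ge2$ | $\ge3.7$ |

**Table 1.** Sensitivity gain of the five-pulse sequence on the same sample, from equations (8) and (9). Each earlier protocol is taken at its own optimum.

Fast magnetic noise harms double-quantum coherence more than static noise does. In that case the same five pulses can be retimed, by moving both central pulses next to the outer $\pi$ pulse. By equation (5), these three pulses together act as $X_A$. If $\theta_1$ and $\theta_2$ are the integrals of $\omega(t)$ over the two delays, the evolution between the $\pi/2$ pulses is

$$X_A\,e^{-i(\theta_1-\theta_2)Z_A}\,e^{-i(\theta_1+\theta_2)Z_B/2}.$$

The $Z_A$ phase does not affect the readout, so $F=\sin(\theta_1+\theta_2)$. This is exactly twice the fringe of the $\pm1/2$ protocol. A gain of 2 over that protocol therefore holds for any classical longitudinal magnetic noise.

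Since real pulses take time, we now solve the five-pulse sequence for rectangular pulses in the rotating-wave approximation. Let $t_p=\pi/\Omega$ be the length of a $\pi$ pulse, and let $\tau$ denote the sum of the two delays. A pulse of nominal angle $\theta$ and phase $\varphi$ acts on its two levels as

$$e^{-i\bar E\theta/\Omega}\begin{pmatrix}a&-ibe^{-i\varphi}\\-ibe^{i\varphi}&a^*\end{pmatrix},\qquad a=\cos\frac{R\theta}{2\Omega}-i\frac\Delta R\sin\frac{R\theta}{2\Omega},\qquad b=\frac\Omega R\sin\frac{R\theta}{2\Omega}.$$

Here $R^2=\Omega^2+\Delta^2$, and $\bar E$ is the mean energy of the two levels. The outer transitions have $\Delta=\omega\pm2d$ and $\bar E=\pm\omega$. The central one has $\Delta=\omega$ and $\bar E=-d$. We write $a_\pm,b_\pm$ for the outer $\pi/2$ pulses, $b'_\pm$ for the outer $\pi$ pulse, and $b'_0$ for the central pulses.

We select the signal by phase cycling[13]. Let $\varphi_{j\pm}$ be the two phases of the $j$th outer pulse, and $\psi_1,\psi_2$ the phases of the central pulses. The phases of the first four pulses are chosen independently and uniformly at random. The last two phases are fixed by

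$$\varphi_{3\mp}-\varphi_{1\pm}+\psi_2-\psi_1\pm(\varphi_{2+}-\varphi_{2-})=\Phi .$$

Shots with $\Phi=\pi/2$ are added and shots with $\Phi=-\pi/2$ are subtracted, so no shot is discarded. The subtraction removes all terms independent of $\Phi$.

The first pulse creates only the coherences $\rho_{12}$ and $\rho_{34}$ and their conjugates. For each of them, the phase average fixes which transitions flip in every later pulse. Only two pathways and their conjugates remain. The first is given in Table 2. The second is $\rho_{34}\to\rho_{24}\to\rho_{13}\to\rho_{12}$, and it has the same factors in reverse order.

| Step | Element of $\rho=UQU^\dagger$ | Factor |
|---|---|---|
| outer $\pi/2$ | creates $\rho_{12}$ | $2ia_+b_+$ |
| central $\pi$ | $\rho_{12}\to\rho_{13}$ | $ib'_0e^{-i(3\omega/2+2d)t_p}$ |
| delay | $\rho_{13}$ | $e^{-i(\omega+d)\tau}$ |
| outer $\pi$ | $\rho_{13}\to\rho_{24}$ | $b'_+b'_-e^{-2i\omega t_p}$ |
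| delay | $\rho_{24}$ | $e^{-i(\omega-d)\tau}$ |
| central $\pi$ | $\rho_{24}\to\rho_{34}$ | $-ib'_0e^{-i(3\omega/2-2d)t_p}$ |
| outer $\pi/2$ | reads $\rho_{34}$ | $-2ia_-b_-$ |

**Table 2.** The first coherence pathway. The pulse phases contribute a total factor $e^{i\Phi}$. The pathway adds twice the real part of the product to $4F$.

Adding the two pathways gives the exact response

$$F=\mathcal A\,\sin\!\big[\omega(2\tau+5t_p)-\arg(a_+a_-)\big],\qquad \mathcal A=4|a_+a_-|\,b_+b_-b'_+b'_-b_0'^{\,2}. \tag{10}$$

To second order in the detunings, $-\arg(a_+a_-)=2\omega/\Omega$ and $\mathcal A=1-(2\omega^2+4d^2)/\Omega^2$. Strain thus causes a small loss that does not grow with $\tau$. For example, $2d/2\pi=0.5$ MHz and $\Omega/2\pi=10$ MHz give a loss of 0.25%.

As an illustration, take a Lorentzian line with $T_2^*=20\ \mu$s for the $\pm1/2$ pair, the order of magnitude reached in purified SiC[5]. We use $t_o=1.2\ \mu$s and $\Omega/2\pi=10$ MHz from ref. 7. The $\pm1/2$ protocol is then best at $\tau\approx11\ \mu$s, and equation (8) gives a gain of 2.70. Counting all $0.2\ \mu$s of our pulses as dead time lowers it to 2.66. This predicts a sevenfold reduction of the averaging time.

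We now ask how much more any sequence could gain. Bounds without broadening are known for polarization transfer[14] and for the quantum Fisher information[15,16]. The following bound includes the line shape and the fixed optical readout.

*Let the spin evolve for a total time $\tau$ under $\omega S_z+K(t)$, where $K(t)$ is any Hermitian control independent of $\omega$. Let $w$ be bounded, even, and non-increasing in $|\xi|$. Then, at every working point,*

$$|\mathcal S|\le\Lambda(2\tau)\le2w(0),\qquad \Lambda(k)=k\int_{|\xi|<\pi/2k}w(\xi)\cos k\xi\,d\xi. \tag{11}$$

The control may contain instantaneous pulses, and no rotating-wave approximation is needed. Strain and any other classical noise independent of $\xi$ can be included in $K$ and averaged afterwards.

To prove equation (11), define $h(x)=\sin x$ for $0\le x\le\pi/2$ and $h(x)=1$ for larger $x$. This function is concave and non-decreasing, and $h(x)\ge|\sin x|$. We first show that

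$$|F(\omega_2)-F(\omega_1)|\le2h(\tau|\omega_2-\omega_1|). \tag{12}$$

The idea is to use the sum of principal angles as a distance between subspaces[17]. Put $Q_\omega=UQU^\dagger$. Duhamel's formula gives

$$\partial_\omega U=-iGU,\qquad G=\int_0^\tau U(\tau,t)S_zU(\tau,t)^\dagger\,dt.$$

The trace norm of $S_z$ is 4. Hence $\|G\|_1\le4\tau$ and $\|\partial_\omega Q_\omega\|_1=\|[G,Q_\omega]\|_1\le8\tau$.

The matrix $V(\omega)=Q_{\omega_1}Q_\omega$ is unitary and analytic in $\omega$, and $V(\omega_1)=1$. By Rellich's theorem[18], an analytic family of normal matrices in one real parameter has analytic eigenvalues and an analytic orthonormal eigenbasis. Call these $e^{i\phi_j(\omega)}$ and $|e_j\rangle$, with $\phi_j(\omega_1)=0$. Then

$$\sum_j|\partial_\omega\phi_j|=\sum_j|\langle e_j|\partial_\omega V|e_j\rangle|\le\|\partial_\omega V\|_1\le8\tau,$$

so $\sum_j|\phi_j(\omega_2)|\le8\tau|\omega_2-\omega_1|$. Concavity of $h$ now gives

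$$\|Q_{\omega_2}-Q_{\omega_1}\|_1=\|V(\omega_2)-1\|_1=\sum_{j=1}^42\left|\sin\frac{\phi_j}2\right|\le8h(\tau|\omega_2-\omega_1|).$$

Equation (12) follows from equation (2), since $Q$ has operator norm 1.

Next, write the line as a mixture of boxes, $w(\xi)=\int\mathbf 1_{|\xi|<r}\,d\mu(r)$, where $\mu$ is a positive measure of total mass $w(0)$. At the working point $\omega_0=\gamma\,\delta B$,

$$\mathcal S=\int\big[F(\omega_0+r)-F(\omega_0-r)\big]\,d\mu(r). \tag{13}$$

By equation (12), $|\mathcal S|\le\int2h(2\tau r)\,d\mu(r)\le2w(0)$. Inserting $2h(kr)=\int_{-r}^rk\,h'(k|\xi|)\,d\xi$ identifies this integral as $\Lambda(2\tau)$, which completes the proof.

The bound $\Lambda$ differs from the achieved slope $g$ only through the tails of the line. If $w$ vanishes for $|\xi|>\pi/4\tau$, the five-pulse sequence is therefore exactly optimal for that dark time. For a uniform line on $[-r,r]$, as produced by a linear field gradient, $\Lambda(k)=h(kr)/r$ and $g(k)=\sin(kr)/r$. The sequence then gives the best possible sensitivity for every overhead.

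For other lines we use $\cos x\le e^{-x^2/2}\le(1+x^2/2)^{-1}$, valid for $|x|\le\pi/2$. A Gaussian line of standard deviation $\sigma$ and a Lorentzian line of half-width $\lambda$ give, respectively,

$$g=ke^{-k^2\sigma^2/2},\quad\Lambda\le\frac{k}{\sqrt{1+k^2\sigma^2}};\qquad\qquad g=ke^{-k\lambda},\quad\Lambda\le\frac{k}{1+k\lambda/\sqrt2}. \tag{14}$$

For the Gaussian line, $\sup g/\sqrt k=(2e)^{-1/4}\sigma^{-1/2}$, while $\sup\Lambda/\sqrt k\le(2\sigma)^{-1/2}$. At $t_o=0$, no sequence can thus improve on ours by more than $(e/2)^{1/4}<1.08$.

For arbitrary overhead, let $k_*=1/\sigma$ or $1/\lambda$ be the point where $g$ is largest. For $k\le k_*$, equation (14) bounds $\Lambda/g$ by 1.17 and 1.60, respectively. For $k\ge k_*$, we compare with our sequence at the shorter time $k_*/2$ and use $\Lambda\le2w(0)$. The possible further gain is therefore never more than

$$\frac{2w(0)}{g(k_*)}=\sqrt{2e/\pi}\approx1.32\ \ \text{(Gaussian)},\qquad 2e/\pi\approx1.73\ \ \text{(Lorentzian)}. \tag{15}$$

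Finally, we show that this remaining gain can be obtained when the overhead is long, so that only the slope matters. Hecht et al.[19] showed that driving a qubit can beat the Ramsey slope under Markovian decoherence. Here the gain comes from flattening the fringe, so that spins in the wings of the line no longer contribute with the wrong sign.

One additional block already gives about half of the Gaussian gain and a third of the Lorentzian gain. Prepare qubit B along $x$ and apply a block of length $k/2$. Rotate B about $x$ by $\beta$, apply a block of length $k$, and read out along $(0,\cos\alpha,\sin\alpha)$. With $c=\cos^2(\beta/2)$, equation (6) gives

$$F=\cos\alpha\,\big[c\sin3k\omega+(1-c)\sin k\omega\big]+2\sqrt{c(1-c)}\,\sin\alpha\,\sin k\omega .$$

Let $q=g(3k)/g(k)\le2$, and choose $c=1/(3-q)$ and $\tan\alpha=\sqrt{2-q}$. The slope is then

$$\mathcal S=\frac{2g(k)}{\sqrt{3-q}}. \tag{16}$$

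This exceeds the largest five-pulse slope by a factor of 1.16 for a Gaussian line at $k\sigma=1$. For a Lorentzian line at $k\lambda=0.7$ the factor is 1.25.

More blocks approach the limit $2w(0)$. Each block of length $\tau_0$ acts on B as $\mathrm{diag}(1,z)$ up to a phase, with $z=e^{2i\omega\tau_0}$. Let $f$ be any real trigonometric polynomial of degree $\ell$ in $2\omega\tau_0$ with $|f|\le1$. It can be realized with $\ell$ blocks by the Shinnar–Le Roux construction[20], which we recall.

By the Fejér–Riesz theorem, there is a two-component polynomial $\mathbf v(z)=\sum_{j=0}^\ell\mathbf v_jz^j$ whose components have squared moduli $(1\pm f)/2$ on $|z|=1$. Its norm there is constant, so $\mathbf v_0^\dagger\mathbf v_\ell=0$. A fixed rotation can therefore send $\mathbf v_0$ to the first axis and $\mathbf v_\ell$ to the second. Multiplying by $\mathrm{diag}(1,z^{-1})$ then lowers the degree by one and preserves the norm. After $\ell$ such steps the vector is constant. Reversing the steps gives a sequence of blocks and outer pulses with $F=(-1)^\ell f$.

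Now take for $f$ the Fejér means of the square wave $\mathrm{sgn}\sin(2\omega\tau_0)$. They are odd, bounded by 1, and tend to 1 for $0<\omega<\pi/2\tau_0$. By equation (13) and dominated convergence,

$$\liminf_{\ell\to\infty}|\mathcal S|\ge2w(0)-4\,\mu\{r\ge\pi/2\tau_0\}.$$

The last term vanishes as $\tau_0\to0$. Together with equation (11), this determines the optimal sensitivity over all control sequences, for every line shape covered by that bound and any static strain:

$$\eta_{\rm opt}\sim\frac{\sqrt{t_o}}{2\gamma C\sqrt N\,w(0)}\qquad(t_o\to\infty). \tag{17}$$

The factors in equation (15) are therefore sharp. They also apply relative to duplex Ramsey sensing in a strain-free sample, whose largest slope is $g(k_*)$.

In summary, five microwave pulses make the $V_{Si}$ quartet behave as a strain-free qubit with full contrast and a doubled magnetic moment. This removes the trade-off between the $\pm1/2$ and duplex protocols. The sensitivity improves by a factor of 2 to $2\sqrt2$ over the first, and is always better than the second. The sequence is optimal for a uniform line, and within 8% of optimal for a Gaussian line at negligible overhead. Its extension to several blocks is asymptotically optimal at long overhead.

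These results suggest several next steps. Firstly, the gains are predictions for a given sample and are not a measured record. They leave the conversion efficiency of ref. 3 unchanged. A test needs one more phase-coherent tone than the duplex experiment[7], and implanted ensembles are natural candidates because lattice damage adds strain. Secondly, our model omits spin relaxation, dipolar flip-flops between vacancies, crosstalk between the tones[21], and the cubic Zeeman term, which changes the moment of the $\pm3/2$ levels by about 4%[22]. These effects may reduce the gain, particularly in the densest ensembles. Lastly, for Gaussian and Lorentzian lines at finite overhead we have bounded the optimal sensitivity but have not determined it exactly.

**References**

1. M. Widmann et al., Nat. Mater. 14, 164 (2015).
2. D. Simin et al., Phys. Rev. X 6, 031014 (2016).
3. J.-F. Wang et al., "On-demand generation of shallow silicon vacancy in silicon carbide," arXiv preprint (October 2018).
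4. J. B. S. Abraham et al., Phys. Rev. Applied 15, 064022 (2021).
5. I. Lekavicius et al., PRX Quantum 3, 010343 (2022).
6. I. Lekavicius et al., Phys. Rev. Applied 19, 044086 (2023); Proc. SPIE PC12895, PC128950Q (2024).
7. K. Tahara et al., npj Quantum Inf. 11 (2025); arXiv:2411.10208.
8. D. A. Fehr, S. G. Carter, R. L. Myers-Ward, A. P. Purdy and M. E. Flatté, arXiv:2612.40019.
9. E. Bauch et al., Phys. Rev. X 8, 031025 (2018).
10. D. M. Toyli et al., Proc. Natl. Acad. Sci. USA 110, 8417 (2013).
11. L. Frydman and J. S. Harwood, J. Am. Chem. Soc. 117, 5367 (1995).
12. J. F. Barry et al., Rev. Mod. Phys. 92, 015004 (2020).
13. G. Bodenhausen, H. Kogler and R. R. Ernst, J. Magn. Reson. 58, 370 (1984).
14. O. W. Sørensen, J. Magn. Reson. 86, 435 (1990).
15. S. Pang and A. N. Jordan, Nat. Commun. 8, 14695 (2017).
16. L. J. Fiderer, J. M. E. Fraïsse and D. Braun, Phys. Rev. Lett. 123, 250502 (2019).
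17. L. Qiu, Y. Zhang and C.-K. Li, SIAM J. Matrix Anal. Appl. 27, 507 (2005).
18. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976), Chapter II.
19. M. O. Hecht, K. Saurav, E. Vlachos, D. A. Lidar and E. M. Levenson-Falk, arXiv:2408.15926.
20. J. Pauly, P. Le Roux, D. Nishimura and A. Macovski, IEEE Trans. Med. Imaging 10, 53 (1991).
21. J.-J. Choi et al., arXiv:2601.15559.
22. A. Tibiássy, R. Weiszmüller, L. Oroszlány and V. Ivády, arXiv:2612.40018.
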